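\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\mrs}{\mathcal{S}}

\title[Isoperiodic forms with simple poles]{Isoperiodic forms with simple poles:\\ a short proof of connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arzhakova, Calsamiglia and Deroin proved that the homologically marked meromorphic forms with at least three simple poles and prescribed periods form a connected space, provided that the periods span $\C$ over $\R$ or that one of them lies outside the rational span of the peripheral periods. We give a short proof that uses neither nodal curves nor the earlier connectedness theorems for forms with fewer poles. It applies to all periods of forms with simple poles, except those of covers of the cylinder of degree at most two.
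\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

A deformation of a meromorphic one form is isoperiodic if it keeps the integral over each closed cycle fixed. Such deformations foliate the moduli space of forms. The transfer principle of Calsamiglia, Deroin and Francaviglia \cite{CDF} reduces the dynamics of this foliation to that of the modular group on periods. To apply it, one must know that the period map has connected fibers on the Torelli cover.

Connectedness was established in \cite{CDF} for holomorphic forms, by Calsamiglia and Deroin \cite{CD} for two simple poles, and by Arzhakova, Calsamiglia and Deroin \cite{ACD} for three or more. The proof in \cite{ACD}, the only one we know of in that case, rests on the two previous theorems and on Haupt's theorem. It adds stable forms to the fiber and connects the resulting boundary strata by two inductions, one for real and one for non-real periods. Tori with three poles need a separate combinatorial study.

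The purpose of this paper is to give a direct proof. A form with real periods is described by chords on a union of circles, each chord being placed at some height, and the periods do not depend on the heights. Reordering the heights turns any such form into a stack of spheres and tori, and it also produces enough relations between the stacks. Non-real periods reduce to real ones by a contraction. Besides basic facts on Riemann surfaces, we use only period coordinates and the decomposition of a flat surface into strips.

Several of the tools come from earlier work. The description by chords, including the freedom in the heights, is the version for simple poles of the cut diagrams of Krichever, Lando and Skripchenko \cite{KLS}. Our stacks are smooth counterparts of the chains of nodal curves in \cite{CD}. Admissible symplectic splittings and the reduction of periods modulo $\frac12\Z$ also appear there, and Proposition \ref{p:algebra} takes the place of the connectedness of their graph of admissible decompositions. A part of genus one is used in \cite[Section 10]{ACD} to modify a splitting by peripheral classes, as in our Lemma \ref{l:pole move}. The coordinates of Lemma \ref{l:low genus} are those of Nag \cite{Nag}, in which Ghazouani and Pirio \cite{GP} found affine equations of the same shape for the leaves of Veech's foliation. The contraction in Section \ref{s:complex} is the contraction flow of Tahar \cite{Tahar}.

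\subsection{Statement of results}

Let $\Sigma$ be a closed oriented surface of genus $g$ and $R\subset\Sigma$ a set of $n$ points. Put $H=H_1(\Sigma\setminus R,\Z)$. Let $\pi_r\in H$ be the class of a positive loop around $r\in R$, and $\Pi$ the submodule generated by these peripheral classes.

A point of the pointed Torelli space $\mrs_{\Sigma,R}$ is the isomorphism class of a triple $(C,Q,m)$. Here $C$ is a compact Riemann surface of genus $g$, $Q=(q_r)_{r\in R}$ is a family of distinct points of $C$, and the marking $m:H\to H_1(C\setminus Q,\Z)$ is an isomorphism that respects the intersection form and each peripheral class. Let $\Omega\mrs_{\Sigma,R}$ be the bundle of meromorphic forms $\omega$ on $C$ whose poles are simple and lie in $Q$. The period map is
\[
\Per:\Omega\mrs_{\Sigma,R}\to\Hom(H,\C),\qquad \Per(C,Q,m,\omega)(\gamma)=\int_{m(\gamma)}\omega .
\]

\begin{definition}
Let $p\in\Hom(H,\C)$ with $p(\Pi)\neq0$. If $p(H)=\Z\lambda$ is cyclic, the \emph{degree} of $p$ is $\frac12\sum_{r}|p(\pi_r)/\lambda|$. Otherwise the degree of $p$ is infinite.
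\end{definition}

In the cyclic case this is the degree of the map $\exp\big(\frac{2\pi i}{\lambda}\int\omega\big):C\to\mathbb P^1$, for any form $\omega$ of period $p$.

\begin{theorem}[Real periods]\label{t:real}
Let $p\in\Hom(H,\R)$ satisfy $p(\Pi)\neq 0$ and have degree at least three. Then $\Per^{-1}(p)$ is non-empty and connected.
\end{theorem}

\begin{theorem}[Non-collinear periods]\label{t:complex}
Let $p\in\Hom(H,\C)$ satisfy $p(\Pi)\neq 0$, and suppose that $p(H)$ spans $\C$ over $\R$. Then $\Per^{-1}(p)$ is non-empty and connected.
\end{theorem}

If $p(\Pi)\ne0$ and $p(H)\not\subset\Q\otimes p(\Pi)$, the degree of $p$ is infinite. So these statements contain Theorems 1.3 and 1.4 of \cite{ACD}, from which the results of that paper on leaf closures are deduced. They also contain the connectedness theorem of \cite{CD}. Finally, Theorem \ref{t:real} covers the real periods with values in $\Q\otimes p(\Pi)$, which are left aside in \cite{ACD}, as soon as their degree is at least three. This bound cannot be lowered, because fibers of degree two are disconnected for $n=2$ and $g\geq2$ \cite{CD}.

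\begin{remark}
The condition $p(\Pi)\neq0$ only says that the forms have poles. Some of the marked points are allowed not to be poles. If none of them is, the forms are holomorphic and one is in the setting of \cite{CDF}, where connectedness can fail in degree two; see also the survey \cite{Faraco}.
\end{remark}

\section{Notations}

\begin{itemize}
\item $F(p)=\Per^{-1}(p)$. A point $(C,Q,m,\omega)$ of it is often written $\omega$.
\item $x\cdot y$ is the intersection number. A curve heading right meets a curve heading up with sign $+1$.
\item $\langle a,b\rangle=\Z a+\Z b$.
\end{itemize}
When $p$ is real and no $p(\pi_r)$ vanishes, we also use the following.
\begin{itemize}
\item $R^\pm=\{r\in R:\pm p(\pi_r)>0\}$.
\item $\sigma=\sum_{r\in R^+}\pi_r=-\sum_{r\in R^-}\pi_r$. We rescale $p$ so that $p(\sigma)=1$.
\item $L=H/\Z\sigma$, and $\phi:L\to\R/\Z$ is the map induced by $p$. The degree of $p$ is the order of $\phi(L)$.
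\item $K^\pm\subset L$ is generated by the $\pi_r$ with $r\in R^\pm$. The kernel of the intersection form on $L$ is $K=K^-\oplus K^+$.
\end{itemize}

\section{Strategy of the proof}

In genus at most one the fibers can be written down, and they are connected (Lemma \ref{l:low genus}). The rest of the proof has four steps. In the first three, $p$ is real.

{\bf Step 1. Reach a tower.} Every component of $F(p)$ contains a form made of a sphere, $g$ tori and another sphere, stacked along horizontal cylinders. The homology of the tori gives a splitting of $L$, which determines the component (Proposition \ref{p:towers}).

{\bf Step 2. Find two moves.} One may add peripheral classes to the first or the last torus, because fibers of genus one are connected (Lemma \ref{l:pole move}). One may exchange or mix two adjacent tori, by reordering four chords (Lemma \ref{l:handle move}).

{\bf Step 3. Connect the splittings.} That these moves suffice is an elementary statement about lattices (Proposition \ref{p:algebra}).

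{\bf Step 4. Contract.} After a generic rotation, two points of a non-real fiber $F(p)$ contract to points of $F(\Re p)$. A path between the limits persists in the nearby fibers, and these are copies of $F(p)$.

\section{Preliminary results}

\subsection{Genus zero and genus one}

\begin{lemma}\label{l:low genus}
Let $n\geq2$ and $p\in\Hom(H,\C)$.
\begin{enumerate}
\item If $g=0$, then $F(p)$ is non-empty and connected.
\item If $g=1$, then $F(p)$ is empty or connected.
\item If $(g,n)=(1,2)$ and $p$ is real with peripheral periods $\pm1$, then $F(p)$ is non-empty if and only if $p(H)\neq\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the sphere, each configuration $Q$ has one marking and one form with given residues. Configurations form a connected space, which gives (1).

Let $g=1$. Write $R=\{0,\dots,n-1\}$ and choose $a,b\in H$ with $a\cdot b=1$, so that $a,b,\pi_1,\dots,\pi_{n-1}$ is a basis of $H$. On a marked curve, the forms with at most simple poles on $Q$ have a basis $\eta,\eta_1,\dots,\eta_{n-1}$ dual to $a,\pi_1,\dots,\pi_{n-1}$. Let $\tau,z_1,\dots,z_{n-1}$ be their periods on $b$. The form $\eta$ is holomorphic, $\Im\tau>0$, and $q\mapsto\int_{q_0}^q\eta$ identifies $C$ with $\C/(\Z+\tau\Z)$. The reciprocity law for forms of the first and third kinds \cite[Chapter 2, \S2]{GH} reads
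\[
z_j\equiv\int_{q_0}^{q_j}\eta \pmod{\Z+\tau\Z}.
\]
Thus giving $\tau$ and the classes of the $z_j$ amounts to giving $(C,Q)$ and the images of $a,b$ in $H_1(C,\Z)$. The remaining freedom in the marking is to add $\sum k_j\pi_j$ to $a$ and $\sum l_j\pi_j$ to $b$. This replaces $\eta_j$ by $\eta_j-k_j\eta$, and $z_j$ by $z_j+l_j-k_j\tau$. Hence $(\tau,z)$ is a holomorphic bijection from $\mrs_{\Sigma,R}$ onto
\[
U=\{(\tau,z):\Im\tau>0\text{ and }0,z_1,\dots,z_{n-1}\text{ are distinct modulo }\Z+\tau\Z\}.
\]
The only form that can have period $p$ is $p(a)\eta+\sum p(\pi_j)\eta_j$. So $F(p)$ is the subset of $U$ defined by the affine equation
\[
p(a)\tau+\sum_{j=1}^{n-1} p(\pi_j)z_j=p(b).
\]
It is obtained from a convex open subset of a complex affine space by removing a closed analytic subset, which proves (2). In case (3) the equation is $\pm z_1=p(b)-p(a)\tau$. This number lies in $\Z+\tau\Z$ exactly when $p(a)$ and $p(b)$ are integers.
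\end{proof}

\subsection{Marked points that are not poles}

\begin{lemma}\label{l:forget}
Let $g\geq1$ and $p(\Pi)\neq0$. Let $R'=\{r\in R:p(\pi_r)\neq0\}$, and let $p'$ be the period induced by $p$ on $H_1(\Sigma\setminus R',\Z)$. If $F(p')$ is non-empty and connected, so is $F(p)$.
\end{lemma}

\begin{proof}
The forgetful map $F(p)\to F(p')$ is onto. Paths lift, since the extra points can be carried along any path of curves. It remains to join two points of $F(p)$ with the same image. By moving the extra points we may assume that they differ only in their markings. These then differ by an automorphism
\[
x\mapsto x+\sum_{r\notin R'}(\beta_r\cdot x)\pi_r,\qquad\beta_r\in H .
\]
This change of marking is produced by dragging each extra point $q_r$ along a loop of class $\pm\beta_r$, which does not alter the form.
\end{proof}

The periods $p$ and $p'$ have the same image and the same degree. By Lemmas \ref{l:low genus} and \ref{l:forget}, \emph{we may assume from now on that $g\geq1$ and that no $p(\pi_r)$ vanishes.}

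\subsection{Period coordinates}\label{ss:coordinates}

Consider a stratum of forms with $n$ simple poles and a set $Z$ of $k$ zeros of prescribed orders. It is a complex manifold, on which integration gives local coordinates with values in $\Hom(H_1(C\setminus Q,Z;\Z),\C)$ \cite[Corollary 2.3]{BCGGM}. In these coordinates $\Per$ is a linear surjection whose kernel has dimension $k-1$.

It follows that $\Per$ is a submersion at every form with $n$ poles, and that $F(p)$ is a complex manifold of dimension $2g+n-3$. The forms with a multiple zero make up an analytic subset of $F(p)$ of smaller dimension. Therefore, in each component of $F(p)$, the forms with simple zeros are a dense, open and path connected subset.

\section{A connectedness property for symplectic splittings}\label{s:algebra}

In this section $L$ is any free abelian group of finite rank with an alternating form, and $K$ is the kernel of the form. We assume that $L/K$ is unimodular of rank $2g$, where $g\geq0$, and we fix a proper subgroup $N\subset L$.

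A \emph{handle} is a submodule $\langle a,b\rangle$ with $a\cdot b=1$. A \emph{splitting} is a set of $g$ pairwise orthogonal handles $V_i$; then $L=K\oplus V_1\oplus\dots\oplus V_g$. Any family of pairwise orthogonal handles extends to a splitting. A vector $v$ is \emph{good} if $v\notin N$ and $v\cdot L=\Z$. For a vector in a handle, the last condition means that it is primitive. A handle is \emph{good} if it contains a good vector, or equivalently if it is not contained in $N$. A splitting is \emph{good} if all its handles are.

For $v\cdot w=0$, the Eichler transformation
\[
E_{v,w}(x)=x+(v\cdot x)w+(w\cdot x)v
\]
preserves the form and fixes every vector orthogonal to $v$ and $w$. We have $E_{v,w}E_{v,w'}=E_{v,w+w'}$ when $v,w,w'$ are pairwise orthogonal.

\begin{definition}\label{d:move}
A \emph{move} on a good splitting consists in applying $E_{v,w}$, where $v$ is a good vector of one of its handles, and $w$ is either an element of $K$ or a good vector of another of its handles.
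\end{definition}

The result is a good splitting, since $v$, $w$ and the remaining handles are fixed. The move is undone by the move $E_{v,-w}$. We call two good splittings \emph{equivalent} if they differ by a sequence of moves.

\begin{proposition}\label{p:algebra}
Good splittings exist, and any two of them are equivalent.
\end{proposition}

\begin{proof}
We use induction on $g$. For $g=0$ the only splitting is the empty one. Let $g\geq1$. If $v\cdot L=\Z$, then
\begin{equation}\label{eq:generate}
\{x\in L: v\cdot x=1\}\ \text{ generates } L.
\end{equation}
In particular good vectors exist. We shall attach an equivalence class $c(v)$ to each good vector $v$ and show that it does not depend on $v$.

\medskip
\textit{Part 1: the good splittings that have a given good vector $v$ in one of their handles exist, and lie in a single class $c(v)$.}

Take any splitting with $v$ in a handle. If another handle $\langle w,w'\rangle$, with $w\cdot w'=1$, is contained in $N$, apply $E_{v,w}$. This handle becomes $\langle w,w'+v\rangle$, which is good, while $v$ and the handles containing neither $v$ nor $w$ are fixed. Repeating this gives a good splitting.

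Now let $D_1,D_2$ be two good splittings with $v$ in a handle. The form on $v^\perp$ has kernel $K\oplus\Z v$, the quotient is unimodular of rank $2g-2$, and $N\cap v^\perp$ is a proper subgroup because $v\notin N$. Deleting the handle that contains $v$ turns $D_1,D_2$ into good splittings of $v^\perp$. These are equivalent by induction. Each move in $v^\perp$ is induced by moves in $L$ that fix $v$. This is clear for a move between two handles, and the other moves are
\[
E_{w,z+kv}=E_{w,z}E_{w,v}^{\,k},\qquad z\in K,\ k\in\Z .
\]
So we may assume that $D_1$ and $D_2$ differ only in the handle containing $v$. Write that handle of $D_1$ as $V=\langle v,v'\rangle$, with $v\cdot v'=1$. The corresponding handle of $D_2$ lies in $V\oplus K$. It is therefore $\langle v,v'+z\rangle=E_{v,z}V$ for some $z\in K$, and Part 1 follows.

The construction in the first paragraph leaves unchanged every good handle that does not contain $v$. Hence
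\begin{equation}\label{eq:orthogonal}
c(v)=c(w)\quad\text{if the good vectors $v$ and $w$ lie in orthogonal handles.}
\end{equation}

\medskip
\textit{Part 2: $c(v)=c(v')$ if $v,v'$ are good and $v\cdot v'=1$.}

If $g=1$, the handle $\langle v,v'\rangle$ is by itself a good splitting. Otherwise choose a handle $\langle w,w'\rangle$ orthogonal to it, with $w\cdot w'=1$. If this handle is good, apply \eqref{eq:orthogonal} twice. If it lies in $N$, then $v+w$ and $v'-w'$ are good, and we have two pairs of orthogonal handles
\[
\langle v,v'-w'\rangle\perp\langle v+w,w'\rangle,\qquad
\langle v+w,v'\rangle\perp\langle v'-w',w\rangle .
\]
By \eqref{eq:orthogonal}, $c(v)=c(v+w)=c(v'-w')=c(v')$.

\medskip
\textit{Part 3: $c(v)=c(v')$ for all good $v,v'$.}

Let $d=v\cdot v'$, and suppose that $d\neq\pm1$. By \eqref{eq:generate} there is an $x$ with $v\cdot x=1$ and $x\cdot v'\notin d\Z$. Put $x_k=x+kv$, so that $x_k\cdot v'=x\cdot v'+kd\neq0$. Since $v\notin N$, at least one of any two consecutive $x_k$ is good, and it satisfies $c(x_k)=c(v)$ by Part 2. Replacing $v$ by a good $x_k$ therefore reduces the case $d=0$ to the case $d\neq0$. If $|d|\geq2$, two consecutive values of $k$ give $0<|x_k\cdot v'|<|d|$, so we can decrease $|d|$ in the same way. We end with $d=\pm1$, where Part 2 applies.
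\end{proof}

\section{The case of real period homomorphisms}

In this section $p$ is real, $p(\sigma)=1$ and $L=H/\Z\sigma$. For $\omega\in F(p)$, the \emph{height} $y=\Im\int\omega$ is a proper function on $C\setminus Q$, defined up to a constant. It tends to $\pm\infty$ at the poles indexed by $R^\pm$.

\subsection{Necks and towers}

A \emph{neck} is a regular level set of $y$ that is connected. It is a closed horizontal geodesic of length one and class $\sigma$. Cut a form along $k$ necks and attach a half-infinite cylinder to each new boundary circle. We obtain $k+1$ forms with real periods, the \emph{pieces}, ordered by height. Their homology groups are submodules $M_0,\dots,M_k$ of $H$ that contain $\sigma$. By Mayer--Vietoris they give an orthogonal decomposition
\begin{equation}\label{eq:chain}
L=\bigoplus_{i=0}^k M_i/\Z\sigma,\qquad K^-\subset M_0/\Z\sigma,\quad K^+\subset M_k/\Z\sigma .
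\end{equation}

Conversely, in any orthogonal decomposition \eqref{eq:chain}, each $M_i$ is isomorphic to the homology of a punctured surface. Its lower peripheral classes are the $\pi_r$, $r\in R^-$, if $i=0$, and $-\sigma$ otherwise. Its upper ones are the $\pi_r$, $r\in R^+$, if $i=k$, and $\sigma$ otherwise. So the fibers $F(p_{|M_i})$ are defined. Given a form $\omega_i$ in each of them, we can truncate the upper cylinder of $\omega_{i-1}$ and the lower cylinder of $\omega_i$ and glue the two circles, for $i=1,\dots,k$. The markings of the pieces define a marking of the result, whose period is $p$.

\begin{lemma}\label{l:gluing}
The component of $F(p)$ containing the glued form depends only on the components of the fibers $F(p_{|M_i})$ containing the $\omega_i$.
\end{lemma}

\begin{proof}
The only choices are the height and the twist of each connecting cylinder. They can be varied continuously without changing the period. Now let the $\omega_i$ move along paths. At a pole of peripheral period $\pm1$, the function $\zeta_\pm=\exp(\pm2\pi i\int\omega_i)$ is a local coordinate, which can be chosen continuously along the path. The gluing is given by $\zeta_+\zeta_-=t$, and by compactness one small $t\neq0$ works along the whole path. This gives a path in $F(p)$.
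\end{proof}

\begin{definition}
A \emph{tower} is a form in $F(p)$ with $g+1$ necks, such that the first and last pieces have genus zero and the other $g$ have genus one. Its \emph{type} is the ordered splitting $(V_1,\dots,V_g)$ of $L$ given by $V_i=M_i/\Z\sigma$. An ordered splitting is \emph{admissible} if $\phi(V_i)\neq0$ for all $i$.
\end{definition}

By Lemma \ref{l:low genus} and the gluing construction, the types of towers are exactly the admissible ordered splittings. By Lemmas \ref{l:low genus} and \ref{l:gluing}, all towers of type $(V_1,\dots,V_g)$ lie in one component of $F(p)$. We denote it by $[V_1,\dots,V_g]$.

\subsection{Chord diagrams}

Let $S$ be a finite union of oriented circles of given lengths. A \emph{chord diagram} on $S$ is a finite set of disjoint pairs of points, the \emph{chords}. Two chords on a circle are \emph{linked} if their ends alternate.

Choose a height $h_c\in\R$ for each chord $c=\{x,x'\}$. Slit $S\times\R$ along $\{x\}\times[h_c,\infty)$ and $\{x'\}\times[h_c,\infty)$, and glue the left side of each of these slits to the right side of the other. Then $dx+i\,dy$ defines a form with simple poles and with one simple zero for each chord. Its periods are real, since $y$ is globally defined.

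As $y$ increases through $h_c$, the level set is cut at $x$ and $x'$ and reglued crosswise. This merges two circles if $x$ and $x'$ lie on different circles, and splits a circle otherwise. The higher chords form a diagram on the new level set. In particular, passing two linked chords transforms a circle into a single circle, and the surface between the two is a torus with two holes.

\emph{Changing the heights is an isoperiodic deformation.} Indeed, given new heights $h'_c$, choose a smooth function $f:S\to\R$ equal to $h'_c-h_c$ at both ends of each chord $c$. For $0\le t\le1$, the map $(x,y)\mapsto(x,y+tf(x))$ induces a homeomorphism onto the surface with heights $(1-t)h_c+th'_c$, which we use to transport the marking. It preserves $dx$, hence the periods.

\begin{proposition}\label{p:towers}
Every component of $F(p)$ contains a tower.
\end{proposition}

\begin{proof}
By Subsection \ref{ss:coordinates}, the component contains a form $\omega$ with simple zeros. By avoiding countably many real hyperplanes in period coordinates, we may assume that no path between two distinct zeros has a purely imaginary integral. A vertical segment cannot join a zero to itself either, because $y$ increases along it. So $\omega$ has no vertical saddle connection.

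Let $S$ be a level set below all the zeros. The two vertical rays descending from a zero reach $S$ and define a chord. Remove the zeros and the vertical rays ascending from them. Every remaining point can descend forever, so the vertical flow identifies what is left with $S\times\R$ minus the slits. The two slits of a chord are glued crosswise, as they bound the two sectors of angle $2\pi$ at a simple zero. Thus $\omega$ is given by a chord diagram, and we may reorder its heights as we wish.

Consider the graph whose vertices are the circles of $S$ and whose edges are the chords. It is connected because $C$ is. Give the lowest heights to the chords of a maximal tree. Each of them merges two circles, so the level just above them is a neck, with a piece of genus zero below.

If two of the remaining chords are linked on this neck, place them next. They add a piece of genus one and a new neck. Repeat this until no two remaining chords are linked on the last neck. Each remaining chord then splits a circle, so the top piece has genus zero. As the genera of the pieces add up to $g$, we have a tower.
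\end{proof}

\subsection{Two moves between towers}

Let $(V_1,\dots,V_g)$ be an admissible ordered splitting. The splittings in the next two lemmas are admissible, because $E_{v,w}$ fixes $v$ and $w$.

\begin{lemma}\label{l:pole move}
Let $v\in V_1$ and $z\in K^-$, or $v\in V_g$ and $z\in K^+$. If $\phi(v)\neq0$, then applying $E_{v,z}$ does not change $[V_1,\dots,V_g]$.
\end{lemma}

\begin{proof}
In the first case, take a tower of each of the two types and forget the lowest neck. The new lowest pieces have genus one and the same homology, since $K^-\oplus V_1=K^-\oplus E_{v,z}V_1$. The other pieces also have the same homology. We conclude by Lemmas \ref{l:low genus} and \ref{l:gluing}. In the second case, forget the highest neck.
\end{proof}

\begin{lemma}\label{l:handle move}
Let $V,W$ be two adjacent handles of the splitting, in either order. Let $v\in V$ and $w\in W$ be primitive, with $2\phi(v)\neq0$ and $\phi(w)\neq0$, and put $E=E_{v,w}$. Then
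\[
[\dots,V,W,\dots]=[\dots,W,V,\dots]=[\dots,EV,EW,\dots],
\]
where the other handles stay in place.
\end{lemma}

\begin{proof}
Changing the sign of $v$ or of $w$ replaces $E$ by $E^{-1}$. The statement for $E^{-1}$ follows from the statement for $E$, applied to the pairs $V,W$ and $E^{-1}V,E^{-1}W$. We may therefore assume that $v$ and $w$ have lifts $e_1,e_4\in H$ with $0<p(e_1)<\frac12$ and $0<p(e_4)\leq\frac12$.

Fix $\delta\in\{0,1\}$. Write $V=\langle v,v'\rangle$ and $W=\langle w',w\rangle$, with $v\cdot v'=w'\cdot w=1$. Let $e_2,e_3\in H$ be lifts of $v'$ and of $E^\delta w'=w'-\delta v$. Then $\langle e_1,e_2\rangle$ projects to $V$, $\langle e_3,e_4\rangle$ projects to $E^\delta W$, and
\begin{equation}\label{eq:products}
e_1\cdot e_2=e_3\cdot e_4=1,\qquad e_2\cdot e_3=\delta,\qquad e_j\cdot e_k=0\ \text{ if }|j-k|\geq2 .
\end{equation}
None of this changes if we add a multiple of $e_1$ to $e_2$ and a multiple of $e_4$ to $e_3$. So we can arrange that the numbers $\ell_j=p(e_j)$ satisfy
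\[
0<\ell_2\leq\ell_1,\qquad 0<\ell_3\leq\ell_4,\qquad \ell_1+\ell_4<1 .
\]

Take a small $\varepsilon>0$, put $s=(-1)^\delta\varepsilon$, and define four intervals $I_j=[x_j,x_j']$ by
\begin{align*}
I_1&=[2\varepsilon,\,2\varepsilon+\ell_1], & I_2&=[s,\,s+\ell_2],\\
I_4&=[-2\varepsilon-\ell_4,\,-2\varepsilon], & I_3&=[-s-\ell_3,\,-s].
\end{align*}
They lie in an interval of length less than one, so their ends define four chords on $S=\R/\Z$. For $\delta=1$ the ends come in the order
\[
x_4<x_3<x_4'<x_2<x_3'<x_1<x_2'<x_1',
\]
and for $\delta=0$ the points $x_2$ and $x_3'$ are exchanged.

Choose heights, and let $\eta$ be the form given by this diagram. Let $\gamma_j$ be the loop that descends from the $j$-th zero along the vertical of $x_j$, follows $I_j$ at a level below all the slits, and returns to the zero along the vertical of $x_j'$. Its period is $\ell_j$. Loops over disjoint intervals are disjoint. If $x_k<x_j<x_k'<x_j'$ and $\gamma_j$ uses the higher level, then $\gamma_j$ meets $\gamma_k$ once, heading right while $\gamma_k$ heads up, so $\gamma_j\cdot\gamma_k=1$. Hence the $\gamma_j$ have the intersection numbers \eqref{eq:products}.

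This intersection matrix is unimodular, so the genus of $\eta$ is at least two. As $\eta$ has four zeros and at least two poles, it has genus two and exactly two poles. Let $M\subset H$ be the preimage of $V\oplus W$. Sending $\sigma$ to the class of $S$ and $e_j$ to $\gamma_j$ marks $\eta$ as a point of $F(p_{|M})$. Glue $\eta$ into a tower in place of the pieces corresponding to $V$ and $W$.

Now vary the heights in $\eta$. If the linked chords $1$ and $2$ are the lowest, a neck cuts $\eta$ into two pieces of genus one. The lower one contains $\gamma_1$ and $\gamma_2$, so its handle is $V$. The handle of the upper one is the orthogonal complement $W$. If instead the linked chords $3$ and $4$ are the lowest, the lower handle is $E^\delta W$ and the upper one is $E^\delta V$. By Lemma \ref{l:gluing},
\[
[\dots,V,W,\dots]=[\dots,E^\delta W,E^\delta V,\dots].
\]
For $\delta=0$ this is the first equality of the lemma. For $\delta=1$ it gives the second one, once the first is applied to $EV,EW$.
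\end{proof}

\subsection{Proof of Theorem \ref{t:real}}

Since the degree of $p$ is at least three,
\[
N=\{x\in L:2\phi(x)=0\}
\]
is a proper subgroup of $L$. We use the terminology of Section \ref{s:algebra} for this subgroup. Good splittings exist and are admissible in any order, so $F(p)$ is not empty.

By Proposition \ref{p:towers}, any component of $F(p)$ can be written $[V_1,\dots,V_g]$. We first make the splitting good. If no handle is good, then $K\not\subset N$, so there is a $z\notin N$ in $K^-$ or in $K^+$. Accordingly, write $V_1$ or $V_g$ as $\langle v,v'\rangle$, with $v\cdot v'=1$ and $\phi(v)\neq0$. Lemma \ref{l:pole move} replaces it by the good handle $\langle v,v'+z\rangle$.

Next, suppose that a handle containing a good vector $v$ is adjacent to a handle $W\subset N$. Write $W=\langle w,w'\rangle$, with $w\cdot w'=1$ and $\phi(w)\neq0$. Lemma \ref{l:handle move} replaces $W$ by the good handle $\langle w,w'+v\rangle$, and its neighbor still contains $v$. After finitely many steps all the handles are good.

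For a good splitting, Lemma \ref{l:handle move} shows that the component does not depend on the order of the handles. The component is also invariant under the moves of Definition \ref{d:move}. For a move between two handles, make them adjacent and apply Lemma \ref{l:handle move}. For a move $E_{v,z}$ with $z=z^-+z^+\in K^-\oplus K^+$, use Lemma \ref{l:pole move} twice: put the handle of $v$ first and apply $E_{v,z^-}$, then put it last and apply $E_{v,z^+}$. By Proposition \ref{p:algebra}, all good splittings define the same component. \qed

\section{The case of non-real period homomorphisms}\label{s:complex}

For $t\geq0$ let $A_t(x+iy)=x+ity$. When $t>0$, composing the translation charts with $A_t$ defines a homeomorphism $\omega\mapsto A_t\omega$ of the stratum of marked forms with $n$ simple poles and simple zeros. It is linear in period coordinates and changes the period $p$ into $A_t\circ p$.

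\subsection{Contraction of the vertical direction}

The next lemma is a case of the convergence of the contraction flow \cite[Section 5.4]{Tahar}. We recall the argument.

\begin{lemma}\label{l:contraction}
If $\omega\in F(p)$ has simple zeros and no vertical saddle connection, then $A_t\omega$ converges, as $t\to0$, to a form $A_0\omega\in F(\Re p)$ with simple zeros.
\end{lemma}

\begin{proof}
The vertical rays issuing from the zeros cut a form with simple poles into finitely many strips, cylinders and minimal components \cite[Proposition 5.5]{Tahar}. Regions of the last two kinds are bounded by vertical saddle connections, so here there are only strips. Each boundary line of a strip carries exactly one zero. We may thus write the $j$-th strip as $\{0\leq\Re z\leq a_j\}$, with zeros at $0$ and $a_j+ib_j$, where $a_j>0$. The surface is recovered by gluing in pairs the half-lines that start at these zeros.

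The form $A_t\omega$ is given by the same gluing, with $tb_j$ in place of $b_j$. The widths $a_j$ do not change, so this defines a continuous path in the stratum for all $t\in[0,1]$. Its period at $t=0$ is $\Re p$.
\end{proof}

\subsection{Proof of Theorem \ref{t:complex}}

Let $\omega,\omega'\in F(p)$. To join them, we may assume that their zeros are simple. Multiplication by $e^{i\theta}$ identifies $F(p)$ with $F(e^{i\theta}p)$. Choosing $\theta$ outside a countable set, we may also assume that $\Re$ is injective on $p(H)$ and that neither form has a vertical saddle connection. Then no peripheral period of $\Re p$ vanishes. The image of $\Re p$ is isomorphic to $p(H)$, so it is not cyclic. By Theorem \ref{t:real}, $F(\Re p)$ is non-empty and connected.

By Subsection \ref{ss:coordinates}, there is a path of forms with simple zeros from $A_0\omega$ to $A_0\omega'$ in $F(\Re p)$. Cover it by open sets $B_0,\dots,B_k$ that are convex in period coordinates, with $A_0\omega\in B_0$ and $A_0\omega'\in B_k$, and such that each $B_{j-1}\cap B_j$ meets the path.

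Let $t>0$ be small. By Lemma \ref{l:contraction}, $A_t\omega\in B_0$ and $A_t\omega'\in B_k$. Since $\Per$ is open, $F(A_t\circ p)$ meets every $B_{j-1}\cap B_j$. Its intersection with each $B_j$ is convex. So $A_t\omega$ and $A_t\omega'$ are joined by a path of forms with simple zeros in $F(A_t\circ p)$. The image of this path by $A_t^{-1}$ joins $\omega$ to $\omega'$ in $F(p)$.

Finally, $F(p)$ is not empty. Indeed, after a rotation that makes $\Re$ injective on $p(H)$, the fiber $F(\Re p)$ contains a form with simple zeros. By openness so does $F(A_t\circ p)$ for small $t>0$, and we apply $A_t^{-1}$. \qed

\end{document}
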